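\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Lloc}{L_{1,\mathrm{loc}}}
\newcommand{\dM}{\dot{M}^1_1}
\newcommand{\HS}[1]{\dot{HS}^1_{#1,\mathrm{ato}}}
\newcommand{\LS}[1]{LS^1_{#1,\mathrm{ato}}}

\makeatletter
\renewcommand\@biblabel[1]{#1.}
\makeatother

\begin{document}

\title{A short proof of the atomic decomposition of the Haj{\l}asz Sobolev space $M^1_1$ on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badr and Dafni showed that on a complete Riemannian manifold with a doubling
measure and a Poincar\'e inequality, the Haj{\l}asz space $\dM$ is an atomic
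Hardy-Sobolev space. An elementary proof of their theorem is given, in which
the atoms come from maxima and minima of distance functions. The construction
yields Lipschitz atoms with vanishing integral, and it applies to the
nonhomogeneous space as well.
\end{abstract}

{\small {\bf MS Classification} (2020): Primary: 42B30; Secondary: 46E35, 46E36}

\section{Introduction}

The purpose of this paper is to give a direct proof that Haj{\l}asz's $L_1$
Sobolev space on a manifold is generated by Hardy-Sobolev atoms. We work with
the pointwise inequality that defines the space, and we construct the atoms
without maximal functions or partitions of unity.

On $\mathbb{R}^n$, functions with derivatives in a real Hardy space were
described by Miyachi \cite{miyachi} through a maximal function, and by
Strichartz \cite{strichartz} through atoms. Koskela and Saksman \cite{KS}
found that the first-order spaces also have a pointwise description. For the
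exponent $1$ it is the following condition, which makes sense on any metric
measure space $(M,\rho,\mu)$.

\begin{dfn}[Haj{\l}asz \cite{hajlasz}]
A measurable function $g:M\to[0,\infty]$ is a \emph{Haj{\l}asz gradient} of
$f$ if
\begin{equation}\label{haj}
|f(x)-f(y)|\le\rho(x,y)\,(g(x)+g(y))
\end{equation}
for all distinct $x,y$ outside a null set. The space $\dM$ consists of the
$f\in\Lloc$ having a Haj{\l}asz gradient $g\in L_1$, and $\|f\|_{\dM}$ is the
infimum of $\|g\|_1$ over all such $g$.
\end{dfn}

On a complete Riemannian manifold with the doubling property $(D)$, Badr and
Bernicot \cite{BB} introduced atomic spaces $\HS{t}$, $1<t\le\infty$. They
showed that under the Poincar\'e inequality $(P_1)$ these are all one space,
denoted by $\dot{HS}^1_{\mathrm{ato}}$. Badr and Dafni
\cite[Theorem 1.5]{BD} then proved that $\dot{HS}^1_{\mathrm{ato}}=\dM$. We
prove their theorem in the form below, which includes the independence of $t$.

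\begin{thm}\label{main}
Let $M$ be a complete Riemannian manifold satisfying $(D)$ with constant $C_D$.
\begin{itemize}
\item[1.] We have $\dM=\HS{\infty}$, with
$\|f\|_{\dM}\le\|f\|_{\HS{\infty}}\le72\,C_D^7\,\|f\|_{\dM}$.
\item[2.] If $M$ also satisfies $(P_1)$, then for every $1<t\le\infty$
$$\dM=\HS{t},$$
and the semi-norms are equivalent.
\end{itemize}
\end{thm}

The proof in \cite{BD} rests on the maximal characterization of $\dM$ due to
Kinnunen and Tuominen \cite{KT}, a Sobolev-Poincar\'e inequality with exponent
below $1$, and a Calder\'on-Zygmund decomposition at each dyadic height.
Cancellation is obtained from correction terms that couple the Whitney
partitions of unity at consecutive heights, and \cite{BB} is used to reach all
values of $t$. Russ and Turkawi \cite{RT} proved the analogous theorem on
graphs. The closest later work is that of Gallegos, Mourgoglou and Tolsa
\cite[Section 3]{GMT}, who decompose the Haj{\l}asz spaces with $0<p\le1$ on
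uniformly perfect doubling metric spaces. They already avoid Sobolev
embeddings and obtain Lipschitz atoms, by means of a Calder\'on-Zygmund
decomposition akin to those of \cite{BB,BD}.

Our proof reduces the decomposition to one estimate: for every $L$-Lipschitz
function $u$,
\begin{equation}\label{key}
\|u\|_{\HS{\infty}}\le 6\,C_D^7\,L\,\mu(\{u\ne0\}).
\end{equation}
We apply it to the differences of Lipschitz extensions of $f$ from the sets
$\{g\le2^j\}$, so each height is handled separately. To prove (\ref{key}) we
cut $u$ by cones, one at a time. Maxima and minima do not increase Lipschitz
constants, so it does not matter how much the cones overlap.

The devices involved are classical. Lipschitz extension \cite{mcshane} from
the sets $\{g\le\lambda\}$ is Haj{\l}asz's method of approximation
\cite{hajlasz}; see also Semmes \cite[Section 8]{semmes}. The balls in
Lemma~\ref{cones} are selected as in Whitney's covering lemma, and differences
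of running maxima are a known way of building partitions of unity (see
\cite[Section 3.2]{chan}). Moving an integral through a chain of dilated
balls, as in Lemma~\ref{cancel}, is how molecules are split into atoms in
\cite{CW}. What we contribute is to cut the function itself by the running
maxima, and to combine these steps into a proof of the theorem.

Section~\ref{prelims} contains the definitions and the standard facts that we
use. Theorem~\ref{main} is proved in Section~\ref{homog}, and
Section~\ref{nonhomog} adapts the argument to $M^1_1$.

\section{Preliminaries}\label{prelims}

Throughout, $M$ is a complete connected Riemannian manifold with distance
$\rho$ and volume $\mu$. Functions are real-valued; complex ones can be split
into real and imaginary parts. Balls are open, $r(B)$ is the radius of $B$,
and $\lambda B$ is the concentric ball of radius $\lambda r(B)$. We write
$u_B$ for the average of $u$ on $B$, and $u_\pm=\max(\pm u,0)$.

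Gradients are taken in the sense of distributions. Recall that $u\in\Lloc$ has
an $L$-Lipschitz representative if and only if $\|\nabla u\|_\infty\le L$. The
\emph{cone} over the ball $B=B(x_0,r)$ is the function
$$T_B(x)=(r-\rho(x,x_0))_+ .$$
It is $1$-Lipschitz, vanishes outside $B$, and is at least $r/2$ on
$\frac12B$.

\subsection{The doubling property}

\begin{dfn}
The manifold $M$ satisfies $(D)$ if, for some constant $C_D$ and all balls $B$,
\begin{equation*}\tag{$D$}
\mu(2B)\le C_D\,\mu(B).
\end{equation*}
\end{dfn}

Under $(D)$, the maximal operator $\cM u(x)=\sup_{B\ni x}|u|_B$ is of weak
type $(1,1)$ and is bounded on $L_t$ for $t>1$, with constants depending only
on $C_D$ and $t$. Moreover, almost every point is a Lebesgue point of a given
$u\in\Lloc$ (see \cite[Chapters 1 and 2]{heinonen}). The maximal operator will
be needed only to estimate a single atom with $t<\infty$.

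If (\ref{haj}) is assumed only for $\mu\times\mu$-almost every pair, with
$g\in L_1$, then averaging over small balls gives it for all pairs of common
Lebesgue points of $f$ and $g$. So the two readings of ``almost everywhere''
define the same space.

\subsection{Poincar\'e inequality}

\begin{dfn}
For $1\le q<\infty$, the manifold $M$ satisfies $(P_q)$ if, for some constant
$C_P$, all balls $B$ and all compactly supported Lipschitz functions $u$,
\begin{equation*}\tag{$P_q$}
\Big(\int_B|u-u_B|^q\,d\mu\Big)^{1/q}\le
C_P\,r(B)\Big(\int_B|\nabla u|^q\,d\mu\Big)^{1/q}.
\end{equation*}
\end{dfn}

By smooth approximation, the inequality extends to all compactly supported
$u\in L_1$ with $\nabla u\in L_q$.

\subsection{Atomic Hardy-Sobolev spaces}

\begin{dfn}[\cite{BB}]\label{atom}
Let $1<t\le\infty$ and $1/t+1/t'=1$. A \emph{$(1,t)$-atom} is a function
$a\in L_1$ for which there is a ball $B$ such that
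\begin{itemize}
\item[1.] the support of $a$ lies in $B$;
\item[2.] $\|\nabla a\|_t\le\mu(B)^{-1/t'}$;
\item[3.] $\int a\,d\mu=0$.
\end{itemize}
A function $f\in\Lloc$ belongs to $\HS{t}$ if $f=\sum_j\lambda_ja_j$ in
$\dot W^1_1$, that is,
$$\nabla f=\sum_j\lambda_j\nabla a_j\quad\text{in }L_1,$$
with $(1,t)$-atoms $a_j$ and $\sum_j|\lambda_j|<\infty$. The semi-norm
$\|f\|_{\HS{t}}$ is the infimum of $\sum_j|\lambda_j|$ over these
representations.
\end{dfn}

By H\"older's inequality, every atom satisfies $\|\nabla a\|_1\le1$, and a
$(1,\infty)$-atom is a $(1,t)$-atom for every $t$. We abbreviate
$[f]=\|f\|_{\HS{\infty}}$, with $[f]=\infty$ if $f$ has no representation.

\begin{lem}\label{sum}
If $u,u_1,u_2,\ldots\in\Lloc$ and $\nabla u=\sum_n\nabla u_n$ in the sense of
distributions, then $[u]\le\sum_n[u_n]$.
\end{lem}

\begin{proof}
Assume that the right-hand side is finite, and write
$\nabla u_n=\sum_k\lambda_{n,k}\nabla a_{n,k}$ with
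$\sum_k|\lambda_{n,k}|\le[u_n]+2^{-n}\varepsilon$. The double series
$\sum_{n,k}\lambda_{n,k}\nabla a_{n,k}$ converges absolutely in $L_1$. Summing
first in $k$ shows that its sum is $\nabla u$. Now let $\varepsilon\to0$.
\end{proof}

\section{Comparison of $\dM$ with $\HS{t}$ and atomic decomposition}\label{homog}

We first treat the inclusion of the atomic spaces in $\dM$. The chaining
estimate (\ref{chain}) below is standard (see \cite[Theorem 3.2]{HK}); we
include its proof.

\begin{prop}\label{easy}
Let $M$ satisfy $(D)$, and let $1<t\le\infty$. If $t<\infty$, assume $(P_1)$
as well. Then $\HS{t}\subset\dM$ and
$$\|f\|_{\dM}\le C_t\|f\|_{\HS{t}},$$
where $C_\infty=1$ and otherwise $C_t$ depends only on $t$, $C_D$ and $C_P$.
\end{prop}

\begin{proof}
Let $a$ be a $(1,t)$-atom with ball $B$. We look for a Haj{\l}asz gradient $g$
of $a$ with $\|g\|_1\le C_t$. If $t=\infty$, then $a$ is
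$\mu(B)^{-1}$-Lipschitz and vanishes outside $B$, so $g=\ind_B/\mu(B)$ will do.

Let $t<\infty$ and put $h=6C_D^2C_P\,\cM(|\nabla a|)$. If $x$ is a Lebesgue
point of $a$ and $Q$ is a ball containing $x$, then
\begin{equation}\label{chain}
|a(x)-a_Q|\le r(Q)\,h(x).
\end{equation}
Indeed, let $Q_k=B(x,2^{1-k}r(Q))$ for $k\ge0$. By $(D)$ and $(P_1)$,
$$|a_{Q_{k+1}}-a_{Q_k}|\le\frac{C_D^2}{\mu(Q_k)}\int_{Q_k}|a-a_{Q_k}|\,d\mu
\le\tfrac16\,2^{1-k}r(Q)\,h(x).$$
The bound for $k=0$ also holds for $|a_Q-a_{Q_0}|$, because
$Q\subset Q_0\subset4Q$. Adding these bounds gives (\ref{chain}).

Now let $g=2h\ind_{2B}$, and let $x\neq y$ be Lebesgue points of $a$. If both
lie in $2B$, then (\ref{haj}) follows from (\ref{chain}), applied at $x$ and
at $y$ with $Q=B(x,2\rho(x,y))$. If both lie outside $B$, it is trivial. In
the remaining case we may assume $x\in B$ and $y\notin2B$. Since $a_B=0$,
(\ref{chain}) with $Q=B$ gives
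\begin{equation}\label{far}
|a(x)-a(y)|=|a(x)|\le r(B)\,h(x)\le\rho(x,y)\,h(x).
\end{equation}
So $g$ is a Haj{\l}asz gradient of $a$, and by the maximal theorem
$$\|g\|_1\le2\mu(2B)^{1/t'}\|h\|_t\le C_t.$$

Finally, let $f=\sum_j\lambda_ja_j$ as in Definition~\ref{atom}. Take $g_j$
for $a_j$ as above and set $G=\sum_j|\lambda_j|g_j$, so that
$\|G\|_1\le C_t\sum_j|\lambda_j|$. Fix a point $z$ with $G(z)<\infty$, outside
the exceptional sets of all the pairs $(a_j,g_j)$. The series
$F=\sum_j\lambda_j(a_j-a_j(z))$ is dominated by $\rho(\cdot,z)(G+G(z))$, so it
converges almost everywhere and in $\Lloc$. Hence $G$ is a Haj{\l}asz gradient
of $F$, and $\nabla F=\nabla f$. Thus $f-F$ is constant and
$\|f\|_{\dM}\le\|G\|_1$.
\end{proof}

We turn to the opposite inclusion, for which only $(D)$ is assumed. The first
lemma splits a Lipschitz function into pieces that lie under cones.

\begin{lem}[Decomposition by cones]\label{cones}
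Let $u\ge0$ be $1$-Lipschitz on $M$. There are at most countably many disjoint
balls $B_i\subset\{u>0\}$ and $2$-Lipschitz functions $b_i$ such that
$$0\le b_i\le T_{10B_i}\qquad\text{and}\qquad u=\sum_ib_i,$$
the series converging pointwise and in $\Lloc$.
\end{lem}

\begin{proof}
The balls $B(x,u(x)/2)$ with $u(x)>0$ are contained in $\{u>0\}$. Choose a
maximal disjoint family $B_i=B(x_i,r_i)$ among them; it is at most countable
since $M$ is separable. If $u(x)>0$, then $B(x,u(x)/2)$ meets some $B_i$, and
therefore
$$\rho(x,x_i)<r_i+\tfrac12u(x),\qquad u(x)\le2r_i+\rho(x,x_i).$$
These inequalities give $\rho(x,x_i)<4r_i$ and $u(x)<6r_i<T_{10B_i}(x)$. It
follows that the $1$-Lipschitz functions
$$u_0=0,\qquad u_i=\min\big(u,\ \max(T_{10B_1},\dots,T_{10B_i})\big)$$
increase to $u$. Set $b_i=u_i-u_{i-1}$. Including the $i$-th cone raises the
maximum by at most $T_{10B_i}$, so $0\le b_i\le T_{10B_i}$. Convergence in
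$\Lloc$ follows by monotone convergence.
\end{proof}

The second lemma supplies the cancellation.

\begin{lem}\label{cancel}
Let $M$ satisfy $(D)$. If $b$ is $2$-Lipschitz and $|b|\le T_B$ for a ball
$B$, then $[b]\le6C_D^3\,\mu(B)$.
\end{lem}

\begin{proof}
Let $b_0=b$, and for $k\ge1$ let $b_k$ be the multiple of $T_{2^kB}$ that has
the same integral as $b$. We have
$$\Big|\int b\,d\mu\Big|\le r(B)\,\mu(B),\qquad
\int T_{2^kB}\,d\mu\ge2^{k-1}r(B)\,\mu(2^{k-1}B).$$
Hence $b_k$ is Lipschitz with constant $L_k=2^{1-k}\mu(B)/\mu(2^{k-1}B)$. This
is also true for $k=0$, since $L_0\ge2$. Note that $L_{k+1}\le L_k/2$.

The function $b_k-b_{k+1}$ is $\frac32L_k$-Lipschitz, has integral zero and is
supported in $2^{k+2}B$. It is therefore a multiple of a $(1,\infty)$-atom, and
$$[b_k-b_{k+1}]\le\tfrac32L_k\,\mu(2^{k+2}B)\le3C_D^3\,2^{-k}\mu(B).$$
Since $\|\nabla b_k\|_\infty\to0$, we have
$\nabla b=\sum_{k\ge0}\nabla(b_k-b_{k+1})$, and Lemma~\ref{sum} concludes the
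proof.
\end{proof}

Together, Lemmas~\ref{sum}, \ref{cones} and~\ref{cancel} show that a
$1$-Lipschitz function $u\ge0$ satisfies
$$[u]\le6C_D^3\sum_i\mu(10B_i)\le6C_D^7\sum_i\mu(B_i)\le6C_D^7\,\mu(\{u>0\}).$$
For a general $L$-Lipschitz function $u$, we apply this to $u_+/L$ and $u_-/L$
and obtain (\ref{key}).

\begin{prop}\label{decomp}
Let $M$ satisfy $(D)$. Then $\dM\subset\HS{\infty}$, and
$$[f]\le72\,C_D^7\,\|f\|_{\dM}.$$
\end{prop}

\begin{proof}
Let $g\in L_1$ be a Haj{\l}asz gradient of $f$. Setting $g=\infty$ on the
exceptional set, we may assume that (\ref{haj}) holds for all $x\ne y$. For
$j\in\mathbb{Z}$, the function $f$ is $2^{j+1}$-Lipschitz on
$E_j=\{g\le2^j\}$. Hence McShane's extension
$$f_j(x)=\inf_{y\in E_j}\big(f(y)+2^{j+1}\rho(x,y)\big)$$
is $2^{j+1}$-Lipschitz on $M$ and equals $f$ on $E_j$. (If $E_j$ is empty, put
$f_j=0$.) The difference $f_{j+1}-f_j$ is $6\cdot2^j$-Lipschitz and vanishes
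on $E_j$. By (\ref{key}),
$$\sum_{j\in\mathbb{Z}}[f_{j+1}-f_j]
\le36C_D^7\sum_{j\in\mathbb{Z}}2^j\mu(\{g>2^j\})\le72C_D^7\,\|g\|_1.$$

In view of Lemma~\ref{sum}, it remains to check that
$\nabla f=\sum_j\nabla(f_{j+1}-f_j)$ in the sense of distributions. As
$j\to-\infty$, we have $\|\nabla f_j\|_\infty\le2^{j+1}\to0$. For the other
end, fix $z$ with $g(z)<\infty$ and let $2^j\ge g(z)$. Then $f_j(z)=f(z)$, so
for $x\notin E_j$
$$|f(x)-f_j(x)|\le\rho(x,z)\big(g(x)+g(z)+2^{j+1}\big)\le4\rho(x,z)\,g(x).$$
Thus $|f-f_j|\le4\rho(\cdot,z)\,g\,\ind_{\{g>2^j\}}$, which tends to $0$ in
$\Lloc$ as $j\to+\infty$.
\end{proof}

\noindent\textbf{Conclusion.} Propositions~\ref{easy} and~\ref{decomp} give
the following continuous inclusions, which prove Theorem~\ref{main}.
\begin{itemize}
\item[1.] Under $(D)$, we have $\dM\subset\HS{\infty}\subset\dM$, with the
stated constants.
\item[2.] Under $(D)$ and $(P_1)$, for every $1<t\le\infty$,
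$$\dM\subset\HS{\infty}\subset\HS{t}\subset\dM.$$
\end{itemize}

\begin{rem}
Suppose that $(P_q)$ holds for some $q>1$, in place of $(P_1)$, and let
$t\ge q$. Then (\ref{chain}) holds with $h=C\,\cM(|\nabla a|^q)^{1/q}$. The
weak type estimate $\mu(\{h>s\})\le Cs^{-q}\|\nabla a\|_q^q$ gives
$\int_{2B}h\,d\mu\le C\mu(2B)^{1/q'}\|\nabla a\|_q\le C$. Hence $\HS{t}=\dM$
for all $t\ge q$, which recovers the comparison of these atomic spaces proved
in \cite{BB}.
\end{rem}

\section{The nonhomogeneous case}\label{nonhomog}

Let $M^1_1=L_1\cap\dM$, with norm $\|f\|_1+\|f\|_{\dM}$. Badr and Dafni
\cite[Section 4.2]{BD} describe this space by atoms of the following kind. (We
do not consider their smaller space $\widetilde M^1_1$, in which $f$ itself
must belong to the Hardy space.)

\begin{dfn}[\cite{BD}]
An \emph{$\LS{t}$-atom} is a function $a$ satisfying conditions 1 and 2 of
Definition~\ref{atom} and $\|a\|_1\le\min(1,r(B))$. The space $\LS{t}$
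consists of the sums $\sum_j\lambda_ja_j$ of such atoms in $W^1_1$ with
$\sum_j|\lambda_j|<\infty$. Its norm is the infimum of $\sum_j|\lambda_j|$.
\end{dfn}

\begin{prop}
Under the hypotheses of Proposition~\ref{easy}, $M^1_1=\LS{t}$ with equivalent
norms.
\end{prop}

\begin{proof}
In the proof of Proposition~\ref{easy}, condition 3 was used only in
(\ref{far}). We now have $|a_B|\le r(B)/\mu(B)$, so that proof applies with
$h+1/\mu(B)$ in place of $h$. Since also $\|a\|_1\le1$, we get a continuous
inclusion $\LS{t}\subset M^1_1$.

Conversely, let $f\in M^1_1$. In the proof of Proposition~\ref{decomp},
replace $g$ by $g+|f|$ and then truncate each $f_j$ at the heights $\pm2^j$.
The new $f_j$ is still $2^{j+1}$-Lipschitz and equal to $f$ on $E_j$. Moreover,
$$|f_j|\le\min(g,2^j),\qquad|f-f_j|\le2g\,\ind_{\{g>2^j\}},$$
so $f=\sum_j(f_{j+1}-f_j)$ in $L_1$.

Apply Lemma~\ref{cones} to each of the functions
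$(f_{j+1}-f_j)_\pm/(6\cdot2^j)$, which are bounded by $1$. The resulting
pieces satisfy $0\le b_i\le\min(1,r(10B_i))\ind_{10B_i}$. Hence
$b_i/(2\mu(20B_i))$ is an $\LS{\infty}$-atom, and so an $\LS{t}$-atom, for the
ball $20B_i$. This gives an atomic series whose coefficients have absolute sum
at most
$$\sum_j6\cdot2^j\cdot2C_D^5\,\mu(\{g>2^j\})\le24C_D^5\,\|g\|_1.$$
The series converges absolutely in $W^1_1$, and its sum in $L_1$ is $f$.
\end{proof}

\end{document}
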